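# Reflectionless Transmission of Nonlinear Waves by Impurities in Precompressed Granular Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transmission of periodic waves through impurities in precompressed granular chains without linearizing or truncating the Hertzian force. In the linear theory, a double impurity has a Ramsauer–Townsend (RT) resonance that can be tuned across the pass band. We prove that this resonance continues to exact reflectionless nonlinear waves of small amplitude if and only if its frequency exceeds half of the cutoff frequency, and we give its leading nonlinear frequency shift in closed form. We then show that exact transmission can be arranged for every finite cluster of impurities and at every frequency in the pass band, by changing the radii of finitely many host particles by arbitrarily small amounts. Finally, we construct reflectionless nonlinear modes in chains with arbitrarily many slightly trimmed double impurities at arbitrary positions. The admissible range of amplitudes is independent of the number and arrangement of the impurities.

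## I. Introduction

A granular chain is a row of elastic particles that interact through Hertzian contacts. A static load gives it an acoustic band, and the ratio of dynamic to static force sets the strength of the nonlinearity [1,2]. Since particles can be replaced one at a time, these chains are well suited to the study of heterogeneity. Examples include modes bound to light defects [3] and energy transport through disorder [4].

Martínez et al. [5] found that two adjacent impurities transmit a linear plane wave perfectly at one frequency, in analogy with the Ramsauer–Townsend (RT) effect. They showed that the impurity radius tunes this frequency across the pass band, observed the resonance experimentally, and used it to obtain reflectionless modes in chains with many double impurities. RT-type modes in weakly inhomogeneous Hertzian chains were later discussed in Ref. [6]. The same mechanism underlies the random dimer and polymer models [7,8] and recent work on their transmission windows [9]. In all of these studies, the theory of the resonance is linear.

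Nonlinear transmission is well understood for lattices of discrete nonlinear Schrödinger type, where a monochromatic ansatz is exact [10]. A Hertzian contact instead generates all harmonics, and each of them can scatter. Harmonic generation in uniform granular chains has been analyzed perturbatively [11], and exact periodic waves are known in uniform lattices [12,13]. In particular, Deift, Kriecherbauer, and Venakides [12] showed that the response of a driven lattice changes whenever another harmonic enters the band. To our knowledge, it has not been determined whether impurities can transmit a nonlinear granular wave train exactly.

In the present paper, we answer this question for small but finite amplitudes. We determine exactly which double impurities have a nonlinear RT resonance (Result 1). We show that any finite cluster, including a single impurity, can be given one at any frequency in the band (Result 2). We also extend the reflectionless modes of Ref. [5] to the nonlinear equations, uniformly in the number of impurities (Result 3). All of our results are analytical.

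The paper proceeds as follows. In Sec. II, we formulate the problem. In Sec. III, we treat double impurities and general clusters. In Sec. IV, we compare with the linear theory. In Sec. V, we consider multiple impurities, and we conclude in Sec. VI. Three appendices contain the longer proofs.

## II. Time-periodic waves in granular crystals

We consider an infinite chain in which particle $n$ lies between contacts $n$ and $n+1$:

$$m_n\ddot u_n=F_n-F_{n+1},\qquad F_n=A_n[\Delta_n+u_{n-1}-u_n]_+^{3/2}.\tag{1}$$

Here $\Delta_n=(F_0/A_n)^{2/3}$, where $F_0$ is the static load, and the linear stiffnesses are $B_n=\frac32A_n^{2/3}F_0^{1/3}$. We use units in which the host has radius, mass, and stiffness $1$. For spheres of the host material with radii $r_n$,

$$m_n=r_n^3,\qquad B_n^{-1}=\left[\tfrac12\left(r_{n-1}^{-1}+r_n^{-1}\right)\right]^{1/3}.\tag{2}$$

We write $\lambda=\omega^2$ and $\Lambda(\theta)=4\sin^2(\theta/2)$. The host dispersion relation is $\lambda=\Lambda(k)$ with $0<k<\pi$, and the cutoff frequency is $\Omega=2$.

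As in Ref. [14], we use the forces as unknowns. If $F_n=F_0(1+y_n)$ with $|y_n|<1$, then $u_{n-1}-u_n=F_0W(y_n)/B_n$, where

$$W(y)=\tfrac32\left[(1+y)^{2/3}-1\right]=y+N(y),\qquad N(y)=-\tfrac16y^2+\tfrac2{27}y^3+\cdots.$$

In a periodic motion, every contact carries the same mean force, which we hold at $F_0$. Thus $y_n=\sum_{j\ne0}y_n^{(j)}e^{-ij\omega t}$, and Eq. (1) is equivalent to

$$L_{j^2\lambda}\,y^{(j)}=\frac{j^2\lambda}{B}\,[N(y)]^{(j)}\qquad(j\ge1),\tag{3}$$

where

$$L_\lambda=K-\frac\lambda B,\qquad (Ky)_n=\frac{y_n-y_{n-1}}{m_{n-1}}+\frac{y_n-y_{n+1}}{m_n}.$$

We will use three elementary facts. The first is Green's identity,

$$p_n(L_\lambda q)_n-q_n(L_\lambda p)_n=\mathcal W_n-\mathcal W_{n-1},\qquad \mathcal W_n=\frac{q_np_{n+1}-p_nq_{n+1}}{m_n}.\tag{4}$$

The second is conservation of the mean energy flux, which is proportional to

$$J_n=\frac1{m_n}\sum_{j\ge1}\frac1j\operatorname{Im}\left(\overline{y_n^{(j)}}\,y_{n+1}^{(j)}\right).\tag{5}$$

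Indeed, Eq. (3) at contact $n$ shows that $J_n-J_{n-1}$ is proportional to $\oint W(y_n)\,dy_n=0$.

The third is that the norm of $BK$ on $\ell^\infty$ is at most $\Lambda_{\max}=\sup_n2B_n(m_{n-1}^{-1}+m_n^{-1})$. By Eq. (2),

$$\Lambda_{\max}\le4\ \text{ if all } r_n\ge1,\qquad \Lambda_{\max}\le4\alpha^{-3}\ \text{ if all } r_n\in[\alpha,1].\tag{6}$$

To describe small waves, we fix a reference frequency $\omega_0\in(0,2)$ and let $M=\lfloor2/\omega_0\rfloor$ be the number of its harmonics in the closed band. We set $y^{(j)}=a^{\nu_j}z^{(j)}$ with $\nu_j=\min(|j|,M)$, and we define

$$\mathcal N^{(j)}(a,z)=a^{-\nu_j}[N(y)]^{(j)}.$$

Because $\nu$ is subadditive, a monomial of degree $d$ in $\mathcal N$ carries a power of $a$ that is at least $\max(0,d-M)$. Hence $\mathcal N$ is analytic for small $a$ on bounded sets of the algebra with norm $\sum(1+|j|)|z^{(j)}|$.

At $a=0$, we have $\mathcal N^{(j)}=0$ for $j>M$. For $j\le M$, it reduces to the coefficient $G_j$ of $X^j$ in $N(\sum_{l\ge1}z^{(l)}X^l)$. The leading amplitudes $p^{(j)}$ of the first $M$ harmonics therefore obey the triangular system

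$$L_{j^2\lambda}\,p^{(j)}=\frac{j^2\lambda}B\,G_j\left(p^{(1)},\dots,p^{(j-1)}\right)\qquad(1\le j\le M).\tag{7}$$

A wave train of the host is a solution $y_n=\mathcal Y_a(\kappa n-\omega t)$ with $\mathcal Y_a(\theta)=2a\cos\theta+O(a^2)$ even. Its scaled coefficients satisfy $z^{(1)}=1$ and

$$\left[\frac{\Lambda(j\kappa)}{j^2\lambda}-1\right]z^{(j)}=\mathcal N^{(j)}(a,z).$$

Since $\Lambda'(k)\ne0$ and $\Lambda(jk)<j^2\lambda$ for $j\ge2$, the implicit function theorem yields these familiar waves [12,13]. At $a=0$, they become $p_n^{(j)}=Y_je^{ijkn}$, where

$$Y_1=1,\qquad[\Lambda(jk)-j^2\lambda]\,Y_j=j^2\lambda\,G_j(Y_1,\dots,Y_{j-1}).\tag{8}$$

In particular, $Y_2=2/(3\lambda)$.

We say that there is a *nonlinear RT resonance* at $\omega_0$ if, for every small $a>0$, Eq. (3) has a solution with frequency $\omega(a)\to\omega_0$ and phases $\varphi_\pm(a)$ such that

$$\sup_t\left|y_n(t)-\mathcal Y_a(\kappa n-\omega t+\varphi_\pm)\right|\le Cae^{-\gamma|n|}\qquad(\pm n\ge0).\tag{9}$$

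The constants $C,\gamma>0$ must be independent of $a$. Outside a near field of fixed width, the impurities then do nothing to the wave train except shift its phase.

## III. Scattering between nonlinear waves and impurities

### A. Linear theory of a double impurity

We need the resonance of Ref. [5] together with some nondegeneracy properties. Let particles $-1$ and $0$ have radius $\alpha\ne1$, and set

$$\mu=\alpha^3,\qquad s=\left(\frac{1+\alpha^{-1}}2\right)^{1/3}-\frac12,\qquad h=\frac{\alpha^{-1/3}}2,\qquad x=\mu\lambda.$$

Then $B_{\pm1}^{-1}=s+\frac12$ and $B_0^{-1}=2h$. Concavity of the cube root gives $s>h$. Both $2s$ and $2h$ lie strictly between $1$ and $1/\alpha$.

Suppose that $p_n$ is proportional to $e^{ikn}$ for $n\ge1$ and for $n\le-1$. The equations $(L_\lambda p)_{\pm1}=0$ give $p_0=D(k)p_1=\overline{D(k)}p_{-1}$, where

$$D(\theta)=1-\mu s\Lambda(\theta)-i\mu\sin\theta.$$

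Up to a constant factor, we thus have

$$p_0=|D(k)|,\qquad p_n=\overline{p_{-n}}=\frac{\overline{D(k)}}{p_0}e^{ik(n-1)}\quad(n\ge1).\tag{10}$$

A direct calculation gives $p_0^2=1+x\ell(x)$ and

$$(L_\lambda p)_n=\frac{2\lambda P(x)}{p_0}\,\delta_{n0},\tag{11}$$

where

$$\ell(x)=\mu-2s+\left(s^2-\tfrac14\right)x,\qquad P(x)=(1-hx)\ell(x)+s-h.$$

The linear resonances are therefore the roots of the quadratic $P$ in the band $0<x<4\mu$.

From $\ell(0)=\mu-2s$ and $\ell(4\mu)=2s(2\mu s-1)$, we obtain

$$\frac{\ell(x)}{\alpha-1}>1\qquad(0\le x\le4\mu).\tag{12}$$

Moreover,

$$P(0)=\mu-s-h,\qquad P(4\mu)=(1-4\mu s)\left[s(2\mu h-1)+h(2\mu s-1)\right].$$

Both $P(0)$ and the square bracket have the sign of $\alpha-1$. If $4\mu s>1$, there is thus exactly one root in the band, and it is simple. If $4\mu s\le1$, then $\alpha<1$ and $P$ increases on the band to $P(4\mu)\le0$, so there is no root.

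The quantity $4\mu s$ increases with $\alpha$ and is less than $2\alpha^2$ when $\alpha<1$. It therefore equals $1$ at a single value $\alpha_c>2/3$, namely $\alpha_c\approx0.77$. For $\alpha>\alpha_c$, we denote the resonance by $\lambda_r=\omega_r^2$ and put $w=hx$ there.

At resonance, $w-1=(s-h)/\ell$. For $\alpha>1$, we have $s-h<\frac12-h\le(\alpha-1)/6$. For $\alpha<1$, we have $s-h<s-\frac12\le(1-\alpha)/(6\alpha)$. Together with Eq. (12), this gives

$$\operatorname{sgn}(w-1)=\operatorname{sgn}(\alpha-1),\qquad|w-1|<\tfrac14,\qquad x=2\alpha^{1/3}w>1.\tag{13}$$

We next vary the two radii independently. Let $\Gamma=\sum_np_n(\partial L_\lambda/\partial\ln r_0\;p)_n$. The corresponding quantity for $r_{-1}$ is $\overline\Gamma$. With $\beta=[2/(1+\alpha)]^{2/3}$, Eq. (2) gives

$$3\mu\Gamma=-9(p_1-p_0)^2+w(\beta p_1^2+p_0^2).$$

Using $|p_1|=1$ and $\operatorname{Re}p_1=(1-w)p_0$, we find

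$$\begin{aligned}3\mu\operatorname{Im}\Gamma&=2wp_0\,[9+\beta(1-w)]\operatorname{Im}p_1,\\ 3\mu\operatorname{Re}\Gamma&=-(9-w)x\ell-2w(w-1)p_0^2\,[9+\beta(1-w)]+w(1-\beta).\end{aligned}$$

The first expression is positive. In the second, the first two terms have the sign of $1-\alpha$. The first exceeds $7|\alpha-1|$ in magnitude, whereas $w|1-\beta|<|\alpha-1|$. Consequently,

$$\operatorname{Im}\Gamma>0,\qquad(1-\alpha)\operatorname{Re}\Gamma>0.\tag{14}$$

Let $\sum'f_n=\lim_{\tau\uparrow1}\sum\tau^{|n|}f_n$ denote an Abel sum. We differentiate Eq. (11) with respect to $\lambda$ or $\alpha$, multiply by $p_n$, and apply $\sum'$. The boundary terms from Eq. (4) oscillate as $e^{2ikn}$ and drop out, leaving

$$S\equiv{\sum}'\frac{p_n^2}{B_n}=-2xP'(x),\qquad\alpha\frac{d\lambda_r}{d\alpha}=\frac{2\operatorname{Re}\Gamma}S.\tag{15}$$

Since $S$ has the sign of $\alpha-1$, we have $d\lambda_r/d\alpha<0$. By Eq. (13), $\lambda_r=2w\alpha^{-8/3}$ exceeds $1$ for $\alpha\le2^{3/8}$ and tends to $0$ as $\alpha\to\infty$. Hence $\omega_r=\Omega/2$ at a single radius, $\alpha_*\approx1.30$.

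### B. A criterion for exact transmission

We now reduce exact transmission to finitely many conditions on Eq. (7).

The *state* of particle $n$ is the list $(p_n^{(j)},p_{n+1}^{(j)})_{j\le M}$, taken modulo the symmetry $p^{(j)}\mapsto c^jp^{(j)}$ with $c\in\mathbb C\setminus\{0\}$. We require $\operatorname{Im}(p^{(1)}_{n+1}/p^{(1)}_n)>0$, so that energy flows to the right. The states form a manifold of real dimension $4M-2$, and Eq. (7) maps the state of each particle diffeomorphically to that of the next. In the host, the wave train (8) is a fixed point $\sigma_*$ of this map.

A *cell* is a finite string of particles whose radii depend smoothly on a parameter $\xi\in\mathbb R^{4M-2}$. We let $\Phi_\xi$ map the state of the host particle before the cell to that of the host particle after it.

**Criterion.** *Place any number of copies of a cell in the host, with at least one host particle between copies. Suppose that at $\lambda_0=\omega_0^2$ and $\xi=0$:*

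*(i) $\Phi_0(\sigma_*)=\sigma_*$;*

*(ii) $\partial_\xi\Phi_\xi(\sigma_*)$ is invertible;*

*(iii) for every $j>M$, the operator $I-BK/(j^2\lambda_0)$ of the whole chain has an inverse on $\ell^\infty$ of norm at most $C_0$.*

*If $\epsilon=a+|\lambda-\lambda_0|$ is small, one can choose $\xi=O(\epsilon)$ for each copy so that Eq. (3) has a solution with the same flux as the wave train. On each maximal run of host particles, there is a phase $\varphi$ such that*

$$\sup_t|y_n(t)-\mathcal Y_a(\kappa n-\omega t+\varphi)|\le Ca\epsilon\,e^{-\gamma d_n},\tag{16}$$

*where $d_n$ is the distance to the nearest cell. If $\lambda=\lambda_0$, then $\xi=O(a^2)$. All constants, including the bound on $\epsilon$, depend only on the cell, $\lambda_0$, and $C_0$.*

We prove the criterion in Appendix A. For a single cell, the proof also shows that the scaled solution and $\xi$ are locally unique (up to a time shift) and continuous in $(a,\lambda)$, including at $a=0$.

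### C. Nonlinear resonance of a double impurity

**Result 1.** *A double impurity of fixed radius $\alpha\ne1$ has a nonlinear RT resonance if and only if $\alpha_c<\alpha<\alpha_*$, that is, if and only if it has a linear resonance with $\omega_r>\Omega/2$. In that case, $\omega(a)^2=\lambda_r+\lambda_2a^2+o(a^2)$, with $\lambda_2$ given by Eq. (21).*

We first prove existence. For $\alpha_c<\alpha<\alpha_*$, we take $\lambda_0=\lambda_r$, so that $M=1$. We let $\xi_1$ and $\xi_2$ be the changes in $\ln r_{-1}$ and $\ln r_0$. Condition (i) is the linear resonance.

By Eq. (4), the first variation of the outgoing state $\zeta=p_2/p_1$ satisfies $p_1^2\,\delta\zeta=\overline\Gamma\xi_1+\Gamma\xi_2$. Condition (ii) thus follows from Eq. (14). Equations (6) and (13) give $\Lambda_{\max}<4\lambda_r$, so a Neumann series gives (iii).

The criterion now supplies radii $r_{-1}(a,\lambda)$ and $r_0(a,\lambda)$. The symmetry $y_n(t)\mapsto y_{-n}(-t)$ preserves the wave train and the mode (10), and it exchanges the two radii. By local uniqueness, they have a common value $r(a,\lambda)$.

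The function $r(0,\cdot)$ is the local inverse of the decreasing function $\lambda_r$, so $r(0,\lambda)-\alpha$ changes sign at $\lambda_r(\alpha)$. For each small $a$, the intermediate value theorem gives $\lambda(a)$ with $r(a,\lambda(a))=\alpha$ and $\lambda(a)\to\lambda_r$. We thereby obtain Eq. (9) for the unmodified double impurity.

Conversely, suppose that Eq. (9) holds. In Appendix B, we show that $\alpha>\alpha_c$ and $\omega_0=\omega_r$. We also show that, with a suitable time origin, $y^{(1)}/a\to p$ and $y^{(2)}/a^2\to q$ along subsequences. Here

$$L_{4\lambda}\,q=-\frac{2\lambda}{3B}\,p^2,\qquad q_n-Y_2p_n^2\to0\ \text{ exponentially as }|n|\to\infty,\tag{17}$$

and all quantities are evaluated at the linear resonance.

Let $\alpha\ge\alpha_*$, so that $4\lambda\le4$ and $k\le\pi/3$. The host has no decaying solution at frequency $2\omega_r$, so $q_n=Y_2p_n^2$ for $n\ne0$. Equation (17) at $n=1$ then gives $q_0=Y_2p_1^2D(2k)$, and at $n=-1$ it gives the complex conjugate. Thus $p_1^2D(2k)$ must be real.

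Write $D(\theta)=-i|D(\theta)|e^{-i\psi(\theta)}$ with $|\psi|<\pi/2$. For $\theta=k$ and $\theta=2k$, we have $\mu s\Lambda(\theta)\ge sx>w>1$ and $2s<1$, so

$$0<\tan\psi(\theta)=\frac{\mu s\Lambda(\theta)-1}{\mu\sin\theta}<\tan\frac\theta2.$$

The argument of $p_1^2D(2k)$ is $\pi/2+2\psi(k)-\psi(2k)$, which lies within $k\le\pi/3$ of $\pi/2$. This number is not real, so there is no nonlinear RT resonance for $\alpha\ge\alpha_*$.

It remains to find the shift for $\alpha<\alpha_*$. In this range $L_{4\lambda}$ is invertible, so $q$ is unique and $q_{-n}=\overline{q_n}$. For $n\ge1$, we have $q_n=Y_2(p_n^2+b\eta^{n-1})$, where $\eta\in(-1,0)$ solves $\eta+\eta^{-1}=2-4\lambda$.

Set $Z=q_0/Y_2$ and $E=1+\mu(1-\eta)-2x(2s+1)$. Equation (17) at $n=1$ and $n=0$ reads

$$Z=p_1^2D(2k)+bE,\qquad(1-4w)Z-\operatorname{Re}(p_1^2+b)=-\lambda wp_0^2.$$

Eliminating $b$ gives

$$Z=\frac{\operatorname{Re}\{p_1^2[E-D(2k)]\}-\lambda wp_0^2E}{(1-4w)E-1}.\tag{18}$$

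The denominator is nonzero, since otherwise $L_{4\lambda}$ would have an even null vector.

We now multiply the $j=1$ equation in (3) by $p_n$ and apply $\sum'$. By Eq. (4),

$$(\omega^2-\lambda_r){\sum}'\frac{p_ny_n^{(1)}}{B_n}=-\omega^2{\sum}'\frac{p_n[N(y_n)]^{(1)}}{B_n}.\tag{19}$$

Dividing by $a^3$ and passing to the limit (see Appendix B), we obtain

$$\lambda_2S=\frac\lambda9{\sum}'\frac{(3q_n-2p_n^2)|p_n|^2}{B_n}.\tag{20}$$

The Abel sum of Eq. (17) gives $\sum'q_n/B_n=S/6$, and $|p_n|=1$ for $n\ne0$. Using Eq. (15), we arrive at

$$\lambda_2=-\frac\lambda6+\frac{2h\,\ell(x)\,(\lambda p_0^2-Z)}{9P'(x)}.\tag{21}$$

This completes the proof of Result 1.

### D. Cloaking of arbitrary clusters

At low frequencies, several harmonics propagate, and each of them must be canceled in both directions. We do this with a weak grating. The idea draws on quasi-phase matching in optics [15] and on the use of small shape corrections to make linear waveguide obstacles invisible [16].

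**Result 2.** *Take any finite cluster of particles with Hertzian contacts, of any sizes and materials, any $\omega\in(0,\Omega)$, and any $\delta>0$. There is a finite set of host particles on one side of the cluster with the following property. For every small $a$, their radii can be changed by less than $\delta$ so that Eq. (3) has a solution of frequency $\omega$ that satisfies Eq. (9). The radii depend on $a$ only through corrections of order $a^2$.*

We first show that weak gratings can take any state to $\sigma_*$. Suppose that $M\omega<2$, and define $k_j\in(0,\pi)$ by $\Lambda(k_j)=j^2\lambda$.

Assume that $k_1,\dots,k_M,\pi$ are rationally independent. This excludes only countably many $\omega$. Indeed, the functions $k_j=2\arcsin(j\omega/2)$ are analytic, and no linear relation holds identically, because the term with the largest $j$ is the only one that is singular at $\omega=2/j$.

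A *block* is a string of particles with radii $1+\delta_n$ that is bordered by host particles. We define

$$\hat\delta(\chi)=\sum_n\delta_ne^{-i\chi(n+1/2)},\qquad\chi_{j,\pm}=\pm k_j-jk.$$

The numbers $\chi_{1,-}=-2k$, $\chi_{j,\pm}$, and $2k_j$ (with $2\le j\le M$), their negatives, and $\chi_{1,+}=0$ are distinct modulo $2\pi$. For a sufficiently long block, a Vandermonde argument therefore lets us prescribe $\hat\delta$ at these points, subject only to $\hat\delta(-\chi)=\overline{\hat\delta(\chi)}$.

We linearize Eq. (7) in $\delta_n$ about the wave train, with variations that vanish to the left of the block. By Eq. (2), $m_n^{-1}$ changes by $-3\delta_n$ and $B_n^{-1}$ changes by $-(\delta_{n-1}+\delta_n)/6$.

Suppose that the variations of the harmonics below $j$ have finite support. Harmonic $j$ then has a source of finite support, whose Fourier transform at $jk+\chi$ is $c_j(\chi)\hat\delta(\chi)$, where

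$$\begin{aligned}c_j(\chi)&=-f_j(\chi)+j^2\lambda\sum_{l<j}\frac{H_{j-l}\,c_l(\chi)}{\Lambda(lk+\chi)-l^2\lambda},\\ f_j(\chi)&=\frac43Y_j\sin\frac{jk}2\left[\sin\frac{jk}2\cos\frac\chi2-9\sin\frac{jk+\chi}2\right].\end{aligned}\tag{22}$$

Here $H_l$ is the coefficient of $X^l$ in $W'(\sum_jY_jX^j)$. To the right of the source, the variation of harmonic $j$ is

$$\sum_\pm\frac{\pm i}{2\sin k_j}\,c_j(\chi_{j,\pm})\,\hat\delta(\chi_{j,\pm})\,e^{\pm ik_jn}.\tag{23}$$

In particular, it too has finite support if $\hat\delta(\chi_{j,\pm})=0$.

We have $c_1(-2k)=-\frac43\sin^2(k/2)(9+\cos k)\ne0$. In Appendix C, we show that $c_j(\chi_{j,\pm})\ne0$ for $2\le j\le M$, except at countably many frequencies. We call the frequencies that remain *generic*. At a generic frequency, Eq. (23) lets us vary each harmonic without affecting the lower ones. The derivative of the outgoing state with respect to the radii is therefore onto at $\sigma_*$.

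We now start from an arbitrary state and correct one harmonic at a time. The first harmonic is proportional to $e^{ikn}+ve^{-ikn}$ with $|v|<1$. Take $\hat\delta(0)=0$. To first order, Eq. (23) and its conjugate show that $v$ changes by $b-v^2\bar b$, where $b\in\mathbb C$ is at our disposal. Since $|v|<1$, this change is arbitrary.

By the implicit function theorem and compactness, one weak block can move $v$ by any amount up to a fixed size, uniformly while $|v|$ does not exceed its initial value. Finitely many blocks thus bring $v$ exactly to $0$.

Suppose next that all harmonics below $j$ agree with the wave train. Then

$$p_n^{(j)}=Y_je^{ijkn}+v_+e^{ik_jn}+v_-e^{-ik_jn}.$$

The blocks that preserve the state of the lower harmonics form a manifold near $\delta_n=0$, because the corresponding derivative is onto. Its tangent space contains all directions with $\hat\delta(\chi_{l,\pm})=0$ for $l<j$ and $\hat\delta(2k_j)=0$.

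In these directions, the free waves $e^{\pm ik_jn}$ are unaffected to first order, since their scattering involves only $\hat\delta(0)$ and $\hat\delta(\pm2k_j)$. The change in $(v_+,v_-)$ is thus given by Eq. (23) and is arbitrary. As before, finitely many blocks bring $(v_+,v_-)$ exactly to $0$.

After $M$ such stages, the state is $\sigma_*$. We append one unperturbed block, whose radii make the derivative of the final state onto.

We now prove Result 2 at an arbitrary frequency, beginning with condition (iii). The operators for $j>M$ are finite-rank perturbations of invertible ones, and they tend to $I$ as $j\to\infty$. Condition (iii) can therefore fail only if a localized mode exists at one of finitely many values $\Lambda_0=j^2\lambda>4$.

To the right of the cluster, such a mode is proportional to $\eta^n$, where $\eta+\eta^{-1}=2-\Lambda_0$ and $|\eta|<1$. We give one particle there the radius $r$ and write $g=[(1+r^{-1})/2]^{1/3}$. The equations at its two contacts show that the mode survives at $\Lambda_0$ only if

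$$\Lambda_0(1-2g)+r^3(1-\eta-\Lambda_0g)(1-\eta^{-1}-\Lambda_0g)=0.$$

The left-hand side is analytic in $r$ and diverges as $r\to0$, so its zero at $r=1$ is isolated. Any $r\ne1$ sufficiently close to $1$ therefore gives (iii). Further changes of radii that are small enough in the supremum norm preserve (iii), however many particles they involve.

Farther to the right, we insert a segment of an auxiliary host whose radius $r'$ is slightly below $1$. In its own units, the squared frequency is $\lambda r'^{8/3}$. We choose $r'$ so that the first $M$ harmonics lie strictly inside its band and the frequency is generic.

Let $\sigma_*'$ be the wave-train state of the auxiliary host. Let $\sigma_{\rm in}$ be the state that the incident wave train produces at the first particle of the segment. Let $\sigma_{\rm out}$ be the state of its last particle that leads to $\sigma_*$ in the original host.

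One weak grating takes $\sigma_{\rm in}$ to $\sigma_*'$. Reflection of the chain combined with complex conjugation preserves Eq. (7) and $\sigma_*'$. Hence the mirror image of a second such grating takes $\sigma_*'$ to $\sigma_{\rm out}$.

The entire structure is a cell that satisfies (i) and (iii). It satisfies (ii) for a suitable choice of $4M-2$ radii in the last block of the first grating, because all later steps are diffeomorphisms. The criterion with $\lambda=\lambda_0$ now gives Result 2.

## IV. Comparison between linear and nonlinear results

The double-impurity reflection coefficient in the arXiv version of Ref. [5] uses the equations of the two impurity particles only. Equation (11) also accounts for the changed stiffness in the equations of their neighbors. The two resonance conditions coincide if the host–impurity stiffness is set equal to that of the host.

For the experimental value $\alpha=1.5$, the two frequencies differ by less than $1\%$. Equation (11) gives $\omega_r\approx0.41\,\Omega$, or $3.0$ kHz for the reported cutoff of $7.25$ kHz.

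This value of $\alpha$ exceeds $\alpha_*$. The resonance observed in Ref. [5] therefore does not continue to a nonlinear one in the sense of Eq. (9). The obstruction is a second harmonic of relative amplitude $O(a)$, which is consistent with nearly complete transmission under weak driving. Result 2 shows that a grating can remove it.

For $\alpha_c<\alpha<\alpha_*$, it suffices to retune the driving frequency. As $\alpha\to1$, we have $s-h=O((\alpha-1)^2)$, and hence $\lambda_r\to2$, $p_0\to1$, $Z\to1$, and $\ell/P'\to-2$. Equation (21) then gives $\lambda_2\to-5/9$. For a weak double impurity and a force amplitude of $2aF_0$, the resonance thus moves down to

$$\omega\approx\omega_r\left(1-\tfrac5{36}a^2\right).$$

## V. Multiple impurities

In the linear theory, reflectionless solutions for separate impurities can simply be joined [5,7]. This argument does not apply to Eq. (1), because the evanescent harmonics of each impurity reach the others. The constants in our criterion do not depend on the arrangement, so it controls this interaction for all chains at once.

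For any arrangement of double impurities with $\alpha_c<\alpha<\alpha_*$, Eqs. (6) and (13) give $\Lambda_{\max}\le4\max(1,\alpha^{-3})<4\lambda_r$. Condition (iii) thus holds with a constant that depends only on $\alpha$. We verified (i) and (ii) in Sec. III C, so we obtain the following.

**Result 3.** *Let $\alpha_c<\alpha<\alpha_*$ with $\alpha\ne1$. There are positive constants $a_0$, $C$, and $\gamma$, depending only on $\alpha$, with the following property. Place finitely or infinitely many double impurities anywhere in the host, with at least one host particle between them. For each $0<a<a_0$, the impurity radii can be changed by at most $Ca^2$ so that Eq. (1) has an exact solution of frequency $\omega_r$ that carries the full energy flux of the wave train $\mathcal Y_a$. On every run of host particles, it differs from a phase-shifted copy of that wave train by at most $Ca^2e^{-\gamma d_n}$.*

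The statement holds for every realization of a random arrangement, although the trimming depends on the realization.

The same conclusion holds at any $\omega\in(0,\Omega)$ for copies of a cloaked cluster of host-material spheres with radii at least $1$. In this case, we trim the gratings. For sufficiently weak gratings, Eq. (6) gives $\Lambda_{\max}\le4+O(\delta)<(M+1)^2\lambda$, so (iii) again holds uniformly. This covers heavy single impurities and all double impurities with $\alpha\ge\alpha_*$.

## VI. Conclusions

We have extended the RT resonance of granular chains from the linearized equations to the Hertzian ones. A double impurity transmits small nonlinear wave trains exactly when its resonance lies in the upper half of the band, and only then. With a weak grating, any finite cluster transmits them exactly at any prescribed frequency in the band. Reflectionless modes also persist through arbitrarily long disordered regions after an $O(a^2)$ trimming of the radii.

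Our results concern small-amplitude periodic solutions of a lossless chain. We have not estimated the largest admissible amplitude or the length of the gratings, and we have not addressed stability. It would be useful to learn whether a driven chain selects these solutions and whether they continue to amplitudes at which contacts open. The threshold at $\alpha_*$ could be tested by measuring the reflected second harmonic for radii on either side of it.

## Appendix A: Proof of the criterion

The way in which we join solutions is in the spirit of Lin's method [17]. We first remove the phases, which can accumulate without bound along the chain. We write

$$y_n^{(j)}=a^{\nu_j}e^{ij\phi_n}z_n^{(j)},\qquad z_n^{(1)}=\rho_n>0,\qquad\phi_{n+1}-\phi_n=\theta_n=\arg\zeta_n,$$

where $\zeta_n$ is an additional unknown with $\operatorname{Im}\zeta_n>0$. For $U_n=(\zeta_n,z_n)$, we solve

$$\frac{1-\zeta_{n-1}^{-1}}{m_{n-1}}+\frac{1-\zeta_n}{m_n}=\frac\lambda{B_n}\left[1+\frac{\mathcal N^{(1)}(a,z_n)}{\rho_n}\right],\tag{A1}$$

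$$\frac{z_n^{(j)}-e^{-ij\theta_{n-1}}z_{n-1}^{(j)}}{j^2m_{n-1}}+\frac{z_n^{(j)}-e^{ij\theta_n}z_{n+1}^{(j)}}{j^2m_n}=\frac\lambda{B_n}\left[z_n^{(j)}+\mathcal N^{(j)}(a,z_n)\right]\quad(j\ge2),\tag{A2}$$

$$\rho_n^2\operatorname{Im}\zeta_n+\sum_{j\ge2}\frac{a^{2\nu_j-2}}j\operatorname{Im}\left(\overline{z_n^{(j)}}z_{n+1}^{(j)}e^{ij\theta_n}\right)=m_nJ_*.\tag{A3}$$

Here $a^2J_*(a,\lambda)$ is the flux (5) of the wave train.

Equations (A1) and (A2) are Eq. (3) at contact $n$, with $y^{(1)}_{n+1}$ replaced by $\zeta_ny_n^{(1)}$ and $y_{n-1}^{(1)}$ replaced by $y_n^{(1)}/\zeta_{n-1}$. The flux identity at that contact holds with the same replacements. Comparing it with Eq. (A3) at $n$ and $n-1$ gives $\rho_n=|\zeta_{n-1}|\rho_{n-1}$. The replacements are therefore exact, and every solution of (A1)–(A3) solves Eq. (3).

Let $U_*(a,\lambda)$ be the constant sequence that represents the wave train. By (i), Eq. (7) gives a solution $U^0$ at $(a,\lambda,\xi)=(0,\lambda_0,0)$ in which every host particle has state $\sigma_*$. Its harmonics $j>M$ vanish, and its entries take only finitely many values. We set

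$$U=U^0+U_*(a,\lambda)-U_*(0,\lambda_0)+V.$$

We use the norm $\sup_ne^{\gamma d_n}\|V_n\|+\sup|\xi|$, where $\|\cdot\|$ is the algebra norm of Sec. II plus the modulus of the $\zeta$ component. We measure residuals with the same weights.

At a middle particle $n$ of each finite host run, we require the components $\zeta_n$, $z_n^{(j)}$, and $z_{n+1}^{(j)}$ of $V$ to vanish for $2\le j\le M$. Once Eq. (A3) has fixed $\rho_n$, these components are coordinates for the state of that particle.

At $V=0$ and $\xi=0$, the residual is $O(\epsilon)$ and vanishes except near the cells. The equations couple only neighbors, and their first derivatives are Lipschitz, owing to the factors $j^{-2}$ and the weight $1+|j|$. It thus suffices to invert their linearization at $U^0$, with a bound that is independent of the arrangement. This linearization splits into two independent parts.

The harmonics $j>M$ involve the operators in (iii), up to phases and bounded factors. Conjugation by $e^{\gamma d_n}$ changes them by $O(\gamma)$, so they remain invertible for a small fixed $\gamma$. We use this for finitely many $j$ and treat all larger $j$ together by a Neumann series.

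In the other part, Eq. (A3) determines the variation of $\rho_n$. The remaining equations form an invertible first-order recurrence, with sources, for the variation of the state. In the host, its matrix is block triangular, and its eigenvalues are $e^{-2ik}$, $e^{i(\pm k_j-jk)}$ for $2\le j\le M$, and their conjugates. These have modulus $1$, including when $k_M=\pi$. Positive and negative powers of the matrix thus grow at most polynomially.

We solve this recurrence toward the cells, starting from the middle of each finite run or from infinity in each infinite run. For sources of norm $1$, the solution at $n$ is bounded by

$$C\sum_{l\ge0}(1+l)^{4M}e^{-\gamma(d_n+l)}\le C'e^{-\gamma d_n}.$$

It is unique, because no nonzero homogeneous solution vanishes at a middle particle or decays exponentially.

The variations on both sides of each cell are now known. By (ii), exactly one value of that cell's parameter $\xi$ matches them, and this value also determines the variation inside the cell. None of these bounds involves the arrangement.

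The contraction mapping theorem now gives a locally unique solution $(V,\xi)=O(\epsilon)$ that is continuous in $(a,\lambda)$. Summing $\theta_n-\kappa=O(\epsilon e^{-\gamma d_n})$ from the middle of a run, or from infinity, yields Eq. (16).

Finally, let $\lambda=\lambda_0$, so that the scaled harmonics $j>M$ are $O(a)$. Consider Eqs. (A1) and (A3), and Eq. (A2) for $j\le M$. A term without a high harmonic carries an even power of $a$. A term with a high harmonic also carries a factor of $a$ or a second high harmonic.

These equations therefore differ from their leading forms by $O(a^2)$, and the same is true for the wave train. After we subtract the wave-train equations, the difference is $O(a^2e^{-\gamma d_n})$. Inverting the second part of the linearization gives $\xi=O(a^2)$.

## Appendix B: The small-amplitude limit

Assume Eq. (9) for a double impurity. Let $\tilde y_n$ be the wave train with phase $\varphi_+$ for $n\ge0$ and phase $\varphi_-$ for $n<0$, and put $v=y-\tilde y$. Then $N(y_n)-N(\tilde y_n)=O(a^2e^{-\gamma|n|})$.

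We solve the $j=1$ equation inward from $\pm\infty$ and find $v_n^{(1)}=O(a^2e^{-\gamma|n|})$ for $n\ne0$. Every limit point of $y^{(1)}/a$ is thus a nonzero reflectionless linear mode. Section III A gives $\alpha>\alpha_c$ and $\omega_0=\omega_r$. If we choose the time origin so that $y_0^{(1)}>0$, then $y^{(1)}/a\to p$.

For $j\ge2$, the operators $I-BK/(j^2\lambda)$ are uniformly bounded below on $\ell^2$ with weight $e^{\gamma'|n|}$, for a small $\gamma'\in(0,\gamma)$ and for $\lambda$ near $\lambda_r$. There are two cases:

- If $j^2\lambda_r\le4$, we solve inward from infinity, using the at most linear growth of the host transfer matrices at $\lambda_r$.
- If $j^2\lambda_r>4$, Eqs. (6) and (13) give $j^2\lambda_r>\Lambda_{\max}$. The operator $BK$ is self-adjoint for the weight $1/B_n$, so its norm there is at most $\Lambda_{\max}$, and a Neumann series applies.

Both bounds persist under small changes of $\lambda$.

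The source for the harmonics $j\ge2$ of $v$ is $O(a^2)$ in the weighted norm, including the mismatch of $\tilde y$ at $|n|\le1$. By Parseval's identity, their total $L^2$ norm over a period is $O(a^2e^{-\gamma'|n|})$. Hence $y^{(2)}/a^2$ has limit points, and they satisfy Eq. (17).

The same estimates give

$$a^{-3}[N(y_n)]^{(1)}\to-\tfrac13q_n\overline{p_n}+\tfrac29|p_n|^2p_n,\qquad[N(y_n)-N(\tilde y_n)]^{(1)}=O(a^3e^{-\gamma'|n|}).$$

After scaling, each tail in Eq. (19) is a geometric series plus an exponentially dominated remainder. The ratios $e^{\pm i(k+\kappa)}$ stay away from $1$. We may therefore pass to the limit, which proves Eq. (20).

## Appendix C: The grating couples to every harmonic

Fix $j\ge2$ and let $k\to0$. The quadratic term dominates in Eq. (8), and induction gives $Y_l\sim\upsilon_lk^{2-2l}$, where

$$\upsilon_1=1,\qquad\upsilon_l=\frac2{l^2-1}\sum_{0<l'<l}\upsilon_{l'}\upsilon_{l-l'}>0.$$

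It follows that $H_l=O(k^{2-2l})$.

At $\chi=\chi_{j,-}\sim-2jk$, the denominators in Eq. (22) are asymptotic to $4j(j-l)k^2$, and $f_l=O(k^{4-2l})$. By induction, $c_l=-f_l+O(k^{6-2l})$ for $l\le j$. Therefore

$$c_j(\chi_{j,-})\sim-\tfrac{10}3j^2\upsilon_jk^{4-2j}\ne0.$$

We reach the forward wave by analytic continuation through the band edge. For $0<\vartheta<2\pi$, set

$$k(\vartheta)=2\arcsin\frac{\sin(\vartheta/2)}j,\qquad\mathcal C(\vartheta)=c_j\big(\vartheta-jk(\vartheta)\big),$$

where $c_j$ is evaluated at the wavenumber $k(\vartheta)$. Since $j\ge2$, the function $k(\vartheta)$ is analytic on the whole interval. The denominators in Eq. (22) are nonzero near $\vartheta=2\pi$, so $\mathcal C$ is meromorphic.

Because $c_j(\chi+2\pi)=-c_j(\chi)$, we have

$$\mathcal C(k_j)=c_j(\chi_{j,+}),\qquad\mathcal C(2\pi-k_j)=-c_j(\chi_{j,-}).$$

We have shown that $\mathcal C\ne0$ near $2\pi$, so its zeros are isolated. Both coupling coefficients are therefore nonzero outside a countable set of frequencies.
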